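# The exact memory of randomised strategies: beyond the Zielonka tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horn (2009) determined the memory needed to win stochastic Muller games almost surely when both moves and memory updates may be random. We give an exact, computable characterisation for every ω-regular objective. It covers strategies with random updates, behavioural strategies (random moves, deterministic updates) and pure strategies. We also answer two open questions about Horn's bound. First, it fails for behavioural strategies, by an exponential factor; for these we improve the best known upper bound and show that the optimal memory is NP-hard to compute. Second, it is not in general attained on arenas of polynomial size.

## 1. Setting and results

### 1.1 Definitions

Let $C$ be a finite set of colours and $\varepsilon$ a blank. An *arena* is a finite directed graph without dead ends, with edges labelled in $C\cup\{\varepsilon\}$. Each vertex belongs to Eve, Adam or chance. At a chance vertex, every outgoing edge has a fixed positive probability.

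An *objective* is a set $W\subseteq(C\cup\{\varepsilon\})^\omega$ in which membership depends only on the word left after deleting the blanks. A *Muller condition* $F\subseteq 2^C$ is the objective that the set of colours seen infinitely often belongs to $F$. We call the sets in $F$ *winning* and the others *losing*.

A *general* strategy with memory $M$ has an initial state in $M$, a distribution over moves for each vertex of Eve and memory state, and a distribution over next memory states for each edge and memory state. It is *behavioural* if its updates are deterministic, and *pure* if its moves are also deterministic.

Adam may observe Eve's memory. This is no restriction for behavioural or pure strategies, and it does not change Horn's bound (see the end of Section 4).

For $t\in\{\mathrm{gen},\mathrm{beh},\mathrm{pure}\}$, let $\mathrm{mem}_t(W)$ be the least $k$ with this property: whenever Eve wins $W$ almost surely from a vertex of an arena, she can do so with a strategy of kind $t$ with $k$ states.

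The *Zielonka tree* of $F$ [Z] has root $C$. The children of a winning node are its maximal losing subsets, and the children of a losing node are its maximal winning subsets. Give each leaf the value 1, and each losing inner node the maximum value of its children. Give a winning inner node with $l$ leaf children the sum of the values of its non-leaf children, plus a term $w$. Three choices of $w$ give three known numbers at the root:

| Number | Term $w$ |
|---|---|
| $m_F$ | $l$ |
| $m^U_F$ | $1$ if all children are leaves, otherwise $l$ |
| $r_F$ | $\min(l,1)$ |

### 1.2 Best previous results

For Muller conditions the following are known.

- $\mathrm{mem}_{\rm pure}(F)=m_F$. This is due to Dziembowski, Jurdziński and Walukiewicz [DJW], and to Chatterjee [C1] for stochastic arenas.
- $\mathrm{mem}_{\rm gen}(F)=r_F$. This is Horn's theorem [H]. He left open whether the bound is attained on arenas of size polynomial in $|C|$.
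- $r_F\le \mathrm{mem}_{\rm beh}(F)\le m_F^U$, where the upper bound is Chatterjee's [C2]. Cristau, David and Horn [CDH, §4.2] left open whether $r_F$ states suffice for behavioural strategies.

For arbitrary ω-regular objectives, Casares and Ohlmann [CO] characterised the memory of *pure* strategies on *non-stochastic* arenas, and showed that the corresponding decision problem is in NP. I know of no earlier exact result for randomised strategies at this level of generality, and of no earlier answer to either open question.

### 1.3 New results

Section 3 defines, from a deterministic parity automaton for $W$, a finite set of objects called *$k$-state schemes*, and a notion of *correctness* for them.

**Theorem 1 (all ω-regular objectives).** Let $W$ be ω-regular and $t\in\{\mathrm{gen},\mathrm{beh},\mathrm{pure}\}$. Then $\mathrm{mem}_t(W)\le k$ if and only if some $k$-state scheme of kind $t$ is correct. Correctness is decidable, so $\mathrm{mem}_t(W)$ is computable. It is attained on a member of an explicit family of arenas $U_N$.

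For Muller conditions we obtain more explicit information. Call $U\subseteq C$ *monotone* if $Y\subseteq Y'\subseteq U$ and $Y\in F$ imply $Y'\in F$. For a winning node $X$, let $\kappa(X)$ be the least number of monotone subsets of $X$ such that each leaf child of $X$ is contained in one of them. Define $u_F$ by the recursion above with $w=\kappa(X)$.

A losing leaf is monotone, and so is a winning node whose children are all leaves. Hence $r_F\le u_F\le m_F^U$.

**Theorem 2 (a better behavioural bound).** Every Muller condition satisfies $\mathrm{mem}_{\rm beh}(F)\le u_F$.

This bound is exact on the following family. Let $\mathcal B,\mathcal S$ be nonempty antichains of proper subsets of a finite set $\Omega$, such that every member of $\mathcal B$ is contained in a member of $\mathcal S$. Let $\tau$ be the least size of a subfamily of $\mathcal S$ that still has this covering property. Put $C=\Omega\sqcup\{c,d\}$, and let $F(\mathcal B,\mathcal S)$ consist of the sets $X$ such that either

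- $c\in X$, and $X\cap\Omega$ is contained in no member of $\mathcal B$; or
- $c,d\notin X$, and $X$ is contained in no member of $\mathcal S$.

**Theorem 3 (Horn's bound fails for behavioural strategies).** For $F=F(\mathcal B,\mathcal S)$,
$$r_F=2,\qquad \mathrm{mem}_{\rm beh}(F)=u_F=1+\tau,\qquad m_F^U=1+|\mathcal B|.$$
The lower bound holds on an arena without chance vertices.

Thus $r_F$ can be exponentially too small, and $m^U_F$ exponentially too large. Computing $\mathrm{mem}_{\rm beh}(F)$ from the Zielonka tree is NP-hard. These consequences are derived in Section 5.4.

**Theorem 4 (polynomial arenas do not suffice).** Let $s\ge2$, $j\ge1$ and $n=16js$. There is a Muller condition $F$ on $n+1$ colours with
$$r_F=m_F\ge 2^{n/16-1}$$
and the following property. On every arena with $N$ vertices, where $(n+5)N^2\le2^{s-1}$, Eve wins from her almost-sure region with a pure strategy having at most $2(n/s)^s$ states.

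Taking $s=\lceil(\log_2j)^2\rceil$ and $j\to\infty$ gives $r_F=2^{\Omega(n)}$, while $2^{O(\log^3n)}$ states suffice on all arenas of polynomial size. Fixing a large $j$ and letting $s\to\infty$ shows that, for each $\delta>0$, forcing even $r_F^{\,\delta}$ states can require arenas of size $2^{\Omega(n)}$.

Theorem 1 comes with no efficient running-time bound. Outside Muller conditions, it does not treat random updates hidden from Adam.

## 2. Tools

We use four published results. Write $[n]=\{1,\dots,n\}$.

In a finite Markov decision process (MDP), Adam chooses an action at the current state. Each action has a nonempty set of transitions, all of positive probability. An *end component* is a nonempty set of actions whose transitions form a strongly connected graph. Fixing a finite-memory strategy of Eve turns an arena into an MDP.

**(F1)** [dA] Under any strategy, almost surely, the transitions taken infinitely often are exactly those of some end component. Every reachable end component arises in this way with positive probability under some strategy.

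**(F2)** [CJH] In a finite stochastic parity game, Eve has a pure memoryless strategy that wins almost surely from every vertex of her almost-sure region, and keeps the play in that region.

The *order type* of a tuple of integers records all comparisons ($<$, $=$, $>$) between its entries.

**(F3)** (Ramsey's theorem.) For all $\ell,a,n$ there is $N$ with this property. For every map from the tuples of length at most $\ell$ over $[N]$ to a set of size $a$, there is an $n$-element set $H\subseteq[N]$ on whose tuples the map depends only on length and order type.

**(F4)** [BT] Satisfiability of WMSO+U over labelled infinite binary trees is decidable. This logic quantifies over nodes and finite sets of nodes, and can say that a formula holds for arbitrarily large finite sets. By the usual encoding, the result applies to trees of any fixed bounded branching.

## 3. Proof of Theorem 1

We annotate winning arenas with integer ranks. Ramsey's theorem then shows that an optimal strategy need only compare ranks, which leaves finitely many candidates to test.

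The ranks are a variant of parity progress measures [J], and the use of a universal object is in the spirit of [CO]. Obtaining order invariance from Ramsey's theorem is a classical idea [Y]. The use of WMSO+U for order constraints follows [CKL].

### 3.1 Schemes

Fix a complete deterministic parity automaton for $W$, with states $Q$, initial state $q_0$, transition function $\delta$ and priorities $\pi(q,a)$. It accepts when the largest priority seen infinitely often is even. Let $O$ be its set of odd priorities.

A *configuration over $[n]$* is a pair $x=(I,h)$ with $I\subseteq Q$ and $h:Q\times O\to[n]$. It is *initial* if $q_0\in I$. Its *shape* consists of $I$ and the order type of $h$.

For $x'=(I',h')$ and $a\in C\cup\{\varepsilon\}$, the *type* $\theta$ of the step $(x,a,x')$ consists of $I$, $I'$, the letter $a_\theta=a$, and the order type of $(h,h')$. The set of types is finite and independent of $n$.

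Let $q\in Q$, $p\in O$ and $q'=\delta(q,a)$. The type $\theta$ is

- *$(q,p)$-progressing* if $\pi(q,a)>p$ or $h'(q',p)<h(q,p)$;
- *$(q,p)$-neutral* if $\pi(q,a)<p$ and $h'(q',p)=h(q,p)$.

A nonempty set of types is *good for $q$* if both of the following hold:

1. Each member satisfies $\delta(q,a)\in I'$.
2. For each $p\in O$, either some member is $(q,p)$-progressing or all members are $(q,p)$-neutral.

A *menu* $\mu$ is a nonempty set of types with a common source shape, together with an owner, Eve or chance. For every $q$ in the source set $I$, we require that a chance menu is good for $q$, and that an Eve menu contains some $\theta$ with $\{\theta\}$ good for $q$.

Given a set $X$ of configurations, a menu is *available* at $x\in X$ if each of its types is the type of a step from $x$ into $X$. Sets $X$ with an available menu at each element are closed under union. Let $X_n$ be the largest such set over $[n]$. Any increasing injection $[n]\to[N]$ maps $X_n$ into $X_N$, preserving types and availability.

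A *scheme* with state set $M=[k]$ consists of

- a state $\iota(\xi)\in M$ for each shape $\xi$;
- a set $\mathrm{next}(m,\mu,\theta)\subseteq M$ for each $m\in M$, menu $\mu$ and $\theta\in\mu$.

For each $m$ and $\mu$, this set must be nonempty for every $\theta$ if $\mu$ belongs to chance, and for at least one $\theta$ if $\mu$ belongs to Eve. Every scheme is *general*. It is *behavioural* if all these sets have at most one element. It is *pure* if, in addition, exactly one of them is nonempty for each $m$ and each Eve menu. We write $\iota(x)$ for the value of $\iota$ at the shape of $x$.

A scheme defines an MDP $\mathcal M_n$ on $X_n\times M\times Q$. The initial states are $(x,\iota(x),q_0)$ with $x$ initial. An action at $(x,m,q)$ consists of an available menu $\mu$ and, for each $\theta\in\mu$, a target $x_\theta\in X_n$ such that $(x,a_\theta,x_\theta)$ has type $\theta$. Its transitions lead to
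$$(x_\theta,\ m',\ \delta(q,a_\theta))\qquad\text{for }\theta\in\mu,\ m'\in\mathrm{next}(m,\mu,\theta),$$
with priority $\pi(q,a_\theta)$.

The scheme is *$n$-correct* if every end component of $\mathcal M_n$ reachable from an initial state has even largest priority. It is *correct* if it is $n$-correct for all $n$. Note that $(n+1)$-correctness implies $n$-correctness.

### 3.2 From schemes to strategies

**Lemma 5.** If a $k$-state scheme of kind $t$ is correct, then $\mathrm{mem}_t(W)\le k$.

*Proof.* Suppose Eve wins almost surely from a vertex $v_0$ of an arena. Let $Y$ be her almost-sure region in the product with the automaton. Fixing the strategy of (F2) gives an MDP on $Y$. By (F1), all its end components have even largest priority.

*Ranks.* For each $p\in O$ we define $h_p:Y\to[n]$, where $n=|Y|$, by assigning the values $1,2,\dots$ in turn. Let $Y'$ be the set of states without a value. Call an action *escaping* if one of its transitions has priority above $p$ or leaves $Y'$. The transitions of non-escaping actions form a graph on $Y'$. Give the next value to all states of one bottom strongly connected component $Z$ of this graph.

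The non-escaping actions at states of $Z$, if there are any, form an end component with priorities at most $p$. Since $p$ is odd, these priorities are all below $p$. Consequently:

> (1) Every action either has a transition that has priority above $p$ or decreases $h_p$, or has only transitions that have priority below $p$ and preserve $h_p$.

*Annotation.* Put $I_v=\{q:(v,q)\in Y\}$. Keep only the vertices with $I_v\neq\emptyset$ and the edges used by the MDP. No edge leaving a kept Adam or chance vertex is lost. Let $x_v=(I_v,h_v)$, where $h_v(q,p)=h_p(v,q)$ for $q\in I_v$, and $h_v(q,p)=1$ otherwise. Each edge now has a type.

By (1), the types of the edges leaving an Eve or chance vertex form a menu with the same owner. Also by (1), the type of each edge of Adam forms a one-element chance menu. This associates a menu with every edge. It also shows that every $x_v$ lies in $X_n$.

*Strategy.* Eve starts in state $\iota(x_{v_0})$. At each of her vertices, fix one edge of each type in its menu $\mu$. In state $m$, she chooses uniformly among the fixed edges whose type $\theta$ has $\mathrm{next}(m,\mu,\theta)\ne\emptyset$. After any edge, with menu $\mu$ and type $\theta$, she draws her new state uniformly from $\mathrm{next}(m,\mu,\theta)$. This strategy has kind $t$.

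Consider the resulting MDP on triples $(v,m,q)$, and the map $(v,m,q)\mapsto(x_v,m,q)$. The image of the transition set of an action is a union of transition sets of actions of $\mathcal M_n$. At a chance vertex, the union ranges over all ways of selecting one edge of each type. So a reachable end component maps onto a reachable end component of $\mathcal M_n$ with the same priorities. By correctness and (F1), the strategy wins almost surely. ∎

### 3.3 From strategies to schemes

When $X_N$ contains an initial configuration, define the arena $U_N$ as follows. From a root vertex, Adam chooses an initial configuration. A round from $x\in X_N$ has three moves:

1. Adam chooses an available menu $\mu$, moving to $(x,\mu)$.
2. The owner of $\mu$ chooses $\theta\in\mu$, moving to $(x,\mu,\theta)$. Chance chooses uniformly.
3. Adam moves to some $x'\in X_N$ such that $(x,a_\theta,x')$ has type $\theta$.

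The third edge is labelled $a_\theta$. All other edges are blank.

**Lemma 6.** Eve wins $U_N$ almost surely from its root.

*Proof.* Eve tracks the state $q$ of the automaton on the letters $a_\theta$. The auxiliary blanks do not affect membership in $W$. At her menus she chooses a $\theta$ with $\{\theta\}$ good for $q$. This maintains $q\in I$, and in each round the set of types that can be chosen is good for $q$.

Suppose a reachable end component has odd largest priority $p$. Among its states $(x,q)$ at the start of a round, consider those minimising $h(q,p)$. Take any menu chosen within the component at such a state. Every type that can then be chosen is realised within the component. None of these types is $(q,p)$-progressing, by the maximality of $p$ and the minimality of $h(q,p)$. Hence all are neutral.

So every such round has priority below $p$ and leads to another minimising state. By strong connectivity, priority $p$ does not occur in the component, a contradiction. Now apply (F1). ∎

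**Lemma 7.** If Eve wins every $U_N$ almost surely with a $k$-state strategy of kind $t$, then some $k$-state scheme of kind $t$ is correct.

*Proof.* There are finitely many schemes, and $(n+1)$-correctness implies $n$-correctness. So it suffices to find an $n$-correct scheme for each $n$. We may assume that $X_n$ has an initial configuration, since otherwise every scheme is $n$-correct.

Take $N$ large and a winning $k$-state strategy $\sigma$ on $U_N$. For initial $x$, fix a memory state $\iota_\sigma(x)$ that has positive probability after the move from the root to $x$.

Consider a round that starts at $x$ with memory $m$, in which Adam chooses $\mu$ and answers $\theta$ by $x'$. Let $\mathrm{Out}(x,x',m,\mu,\theta)$ be the set of $m'$ such that, with positive probability, $\theta$ is chosen and the round ends with memory $m'$.

To each pair $(h,h')$ associate the table of all these values, indexed by $I,I',m,\mu,\theta$. Entries that do not correspond to legal moves are marked as undefined. The number of possible tables is independent of $N$. By (F3), for $N$ large enough there is an $n$-element set $H$ on which the table depends only on the order type. Identify $[n]$ with $H$, and thereby $X_n$ with a subset of $X_N$.

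On $X_n$, the state $\iota_\sigma(x)$ now depends only on the shape of $x$, and $\mathrm{Out}(x,x',m,\mu,\theta)$ depends only on $(m,\mu,\theta)$. Use these values for $\iota$ and $\mathrm{next}$. They satisfy the requirements for kind $t$, because $\sigma$ has kind $t$. Complete them arbitrarily to a scheme of kind $t$ on the shapes and menus that do not occur.

Adam can reach every initial state of $\mathcal M_n$ against $\sigma$ with positive probability. If he fixes $\mu$ and the targets $x_\theta$ at the start of a round, its possible outcomes are exactly the transitions of the corresponding action of $\mathcal M_n$. Since $\sigma$ wins almost surely, (F1) shows that the scheme is $n$-correct. ∎

### 3.4 Deciding correctness

**Lemma 8.** It is decidable whether a scheme is correct.

*Proof.* Consider infinite trees whose nodes $z$ carry a menu $\mu_z$, states $m_z\in M$ and $q_z\in Q$, and a bit saying whether $z$ is *active*. We impose the following local rules.

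- The root is active and has automaton state $q_0$. Its menu has an initial source shape $\xi$, and its memory state is $\iota(\xi)$.
- A node $z$ has one child $z_{\theta,m'}$ for each $\theta\in\mu_z$ and $m'\in M$. The child carries $m'$ and $\delta(q_z,a_\theta)$. The source shape of its menu is the target shape of $\theta$.
- This child is active exactly when $z$ is active and $m'\in\mathrm{next}(m_z,\mu_z,\theta)$. The edge to it has priority $\pi(q_z,a_\theta)$.

Give each node a tuple of integer variables indexed by $Q\times O$. Constrain the tuples of $z$ and $z_{\theta,m'}$ to have the joint order type specified by $\theta$. Constrain the tuples of siblings with the same $\theta$ to be equal. Call the tree a *counter-tree* if:

- **(a)** the constraints have a solution in $[n]$ for some $n$; and
- **(b)** there are $p\in O$ and an active node $z$ such that, in the subtree at $z$, all edges between active nodes have priority at most $p$, and every active node has such an edge of priority exactly $p$ below it.

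*A counter-tree refutes correctness.* A solution of (a) gives each node a configuration at which its menu is available. All these configurations therefore lie in $X_n$. Each active node represents a reachable state of $\mathcal M_n$ and an action there, and its active children represent the transitions of that action.

Among the active nodes in the subtree at $z$, choose $z'$ so that the set $K$ of actions at active nodes of its subtree is minimal. Every active node below $z'$ then has the same set $K$. Hence $K$ is an end component, and by (b) its largest priority is $p$.

*An incorrect scheme has a counter-tree.* Let $K$ be a reachable end component of some $\mathcal M_n$ with odd largest priority $p$. Select one action at each state, as follows.

- At one state $y$ of $K$, select an action of $K$ with a transition of priority $p$.
- At the other states of $K$, select an action of $K$ that begins a shortest path to $y$ within $K$.
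- Outside $K$, select an action that begins a shortest path to $K$ if there is one, and any action otherwise.

Unfolding these choices from an initial state that can reach $K$ gives a counter-tree.

*Counter-trees are definable in WMSO+U.* The local rules and (b) are expressible in weak MSO. For (a), form a directed graph on the variables. Put a strict arc from $y$ to $y'$ for each constraint $y>y'$, and ordinary arcs in both directions for each equality. Write $y\succ y'$ if some finite path from $y$ to $y'$ contains a strict arc. A finite set of variables is a tuple of finite sets of nodes, so $\succ$ is definable in weak MSO.

Condition (a) holds if and only if $\succ$ is irreflexive and its finite chains have bounded size. Necessity is clear. For sufficiency, assign to each variable the largest size of a chain descending from it. The quantifier U expresses this boundedness, so (F4) decides whether a counter-tree exists. ∎

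Lemmas 5–7 prove the equivalence in Theorem 1. They also show that, whenever $k<\mathrm{mem}_t(W)$, some $U_N$ cannot be won with $k$ states. Finally, $\mathrm{mem}_t(W)\le|Q|$ by (F2), so testing all schemes with $k\le|Q|$ by Lemma 8 computes it. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We follow the recursion of [DJW, C1, H]. The new ingredient is the use of monotone sets.

Subdivide the edges so that colours sit on vertices. A strategy on the subdivided arena gives one on the original arena with the same memory. Call an arena *won* if Eve wins almost surely from all its vertices. Her almost-sure region is a won arena, so it suffices to treat these.

Let $\mathrm{Attr}(Z)$ be the set of vertices from which Eve can reach $Z$ with positive probability. Its complement retains all edges of its Eve and chance vertices, and at least one edge of each Adam vertex. In a won arena this complement is therefore won or empty. Moreover, if an end component meets $\mathrm{Attr}(Z)$, and Eve uses the usual memoryless attractor strategy on $\mathrm{Attr}(Z)\setminus Z$, then the component meets $Z$.

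Write $u(X)$ for the value of a node $X$. We prove the following by induction on the tree.

> On every won arena with colours in $X$, Eve has a behavioural strategy with $u(X)$ states such that every end component, reachable or not, has a winning colour set.

The updates will depend only on the current vertex and memory state. The theorem then follows from (F1).

**Leaves.** At a winning leaf every play is winning. At a losing leaf there is no nonempty won arena.

**Losing inner nodes.** We use a secondary induction on the number of vertices. Fix a finite-memory almost-sure strategy, which exists by (F2), and let Adam play uniformly at random. Take a reachable bottom strongly connected component of the resulting Markov chain, and let $Z$ be its set of vertices.

Its colour set is winning, so it lies in a child of $X$. Neither Adam nor chance can leave $Z$. From any state of the component, the fixed strategy stays in $Z$ and wins almost surely. Hence $Z$ is won.

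Use the inductive strategies on $Z$ and on the complement of $\mathrm{Attr}(Z)$, and the attractor strategy elsewhere. They share $u(X)$ memory states, with states duplicated where necessary. An end component meeting $\mathrm{Attr}(Z)$ meets $Z$, and so lies within $Z$. Every other end component lies in the complement. In both cases it is winning by induction.

**Winning inner nodes.** Divide the memory into blocks, each with a label. Each non-leaf child $A$ has a block of $u(A)$ states, labelled $A$. Each set $U$ of an optimal monotone cover has a block of one state, labelled $U$.

Order the blocks cyclically. Eve *switches* to the next block when the current vertex has a colour outside the current label. Within a block she plays as follows.

- In a block $A$, let $T$ be the set of vertices with a colour outside $A$. She plays the attractor strategy on $\mathrm{Attr}(T)\setminus T$, the inductive strategy outside $\mathrm{Attr}(T)$, and arbitrarily on $T$.
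- In a block $U$, she chooses uniformly among all outgoing edges.

An end component containing a switch contains a switch out of every block. Its colour set is then contained in no child of $X$, so it is winning.

An end component without a switch stays in one block and has all its colours in that block's label. In a block $A$, it avoids $T$ and hence $\mathrm{Attr}(T)$, so it is winning by induction.

In a block $U$, the component contains all edges leaving its Eve and chance vertices. Adam can therefore confine the play to it against *any* strategy of Eve. As the arena is won, its colour set has a winning subset. Since $U$ is monotone, the colour set itself is winning. ∎

**Remark.** If $X$ has leaf children, replace the monotone blocks by a single block in which Eve plays uniformly and switches with probability $1/2$ at each step. This is Horn's strategy. Every end component with a switch meets that block. By the confinement argument above, its colour set has a winning subset, and so lies in no leaf child. Thus $r_F$ general states suffice even when Adam sees the memory.

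## 5. Proof of Theorem 3

The root of the Zielonka tree has the leaves $B\cup\{c,d\}$ for $B\in\mathcal B$, and one other child, $\Omega\cup\{d\}$. That child has the single child $\Omega$, whose children are the leaves $S\in\mathcal S$. Hence $r_F=2$ and $m_F^U=1+|\mathcal B|$.

Each set $S\cup\{c,d\}$ is monotone. So Theorem 2 gives $\mathrm{mem}_{\rm beh}(F)\le u_F\le1+\tau$. It remains to prove that $k:=\mathrm{mem}_{\rm beh}(F)$ is at least $1+\tau$.

### 5.1 The arena

Each round produces an *event*. Adam either plays a colour in $\Omega\cup\{c\}$, which is then the event, or proposes a set $P\subseteq\mathcal B$. After a proposal, Eve chooses between two events:

- $(P,\mathrm{in})$ has colour $d$ and *serves* the members of $P$;
- $(P,\mathrm{out})$ is blank and *serves* the members of $\mathcal B\setminus P$.

There is a timer for each element of the disjoint union $J=\mathcal B\sqcup\mathcal S$.

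- Timer $B\in\mathcal B$ is *reset* by any colour in $\Omega\setminus B$, and by any choice of Eve that does not serve $B$.
- Timer $S\in\mathcal S$ is *reset* by any event with a colour in $C\setminus S$.

In the arena $G_N$, rounds start at vertices $t\in[N]^J$, and Adam chooses the first one. A proposal $P$ leads to Eve's vertex $(t,P)$. An event $\gamma$ leads, by an edge carrying its colour, to Adam's vertex $(\gamma,t|_\gamma)$. Here $t|_\gamma$ retains only the timers that $\gamma$ does not reset.

From there Adam may move to any $t'\in[N]^J$ with $t'_i<t_i$ for every retained timer $i$. He may also *resign*, by entering an absorbing cycle that carries all colours. All other edges are blank.

**Eve wins $G_N$ surely.** She cycles through the following stages. For each $B\in\mathcal B$ in turn, she serves $B$ until a colour in $\Omega\setminus B$ appears. Then she chooses "out" until $c$ appears.

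If Adam resigns, she wins. Otherwise every timer is reset infinitely often, so each stage for a set $B$ ends. If she completes infinitely many cycles, the first clause in the definition of $F$ holds. If she remains in the last stage forever, then $c$ and $d$ stop appearing. The resets of the timers $S$ then give the second clause.

### 5.2 Making the timers invisible

Put $L=k+|C|+|\mathcal S|$ and $n=k+2L+1$. Take $N$ large, and a behavioural strategy with $k$ states that wins $G_N$ almost surely.

To each $t$, associate the table of memory updates and move supports from $t$ up to the vertices $(\gamma,t|_\gamma)$. To each pair $(t|_\gamma,t')$, associate the memory update on the edge from $(\gamma,t|_\gamma)$ to $t'$, for each event $\gamma$ for which this edge exists. These data range over sets independent of $N$. By (F3), they depend only on order types over some set $H$ of size $n|J|$.

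Split $H$ into consecutive blocks $H_i$ of size $n$, one for each timer. Let Adam start timer $i$ at $\max H_i$ and return it there at every reset. In other rounds he lowers it to the next element of $H_i$.

The order type of $t$ is now constant, and that of $(t|_\gamma,t')$ depends only on $\gamma$. So Eve's memory evolves from round to round by a fixed rule $m\mapsto m\cdot\gamma$. The set $\mathrm{Opt}(m,P)$ of events she chooses with positive probability is also independent of the timers. Let $M$ be the set of memory states reachable, from the state at the start of the first round, by colour events and events in these sets.

> **(∗)** From no state of $M$ can Adam play an infinite sequence of phases such that each phase has at most $L$ rounds, each phase surely resets every timer, and the play is almost surely losing for Eve.

Indeed, Adam could reach that state with positive probability in fewer than $k$ rounds, resigning if the attempt fails. No timer would go $n$ rounds without a reset, so his moves would be legal in $G_N$. Eve would then lose with positive probability.

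### 5.3 Counting states

For $B\in\mathcal B$, let $M_B$ be the largest subset of $M$ such that every $m\in M_B$ satisfies:

- **(i)** $m\cdot a\in M_B$ for every $a\in B$;
- **(ii)** for every proposal $P$, the event $\gamma$ serving $B$ lies in $\mathrm{Opt}(m,P)$, and $m\cdot\gamma\in M_B$.

**Step 1: every $M_B$ is nonempty.** The set $M_B$ is obtained by repeatedly deleting a state that violates (i) or (ii). Suppose all states are deleted. At any state, let Adam play the colour or proposal that caused its deletion. Then either Eve makes a choice that does not serve $B$, or her memory moves to a state deleted earlier. So within $k$ rounds he forces a reset of timer $B$.

He completes the phase by playing every colour of $B\cup\{c\}$. This resets every other timer $B'\in\mathcal B$, because $B\not\subseteq B'$. The colour $c$ resets all timers in $\mathcal S$. Only colours in $B\cup\{c,d\}$ occur, so repeating such phases makes Eve lose. This contradicts (∗).

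For $R\subseteq\mathcal B$, put $g_R(m)=\{B\in R:m\in M_B\}$.

**Step 2: for every nonempty $R$, there is a state $m$ such that $g_R(m)\neq\emptyset$ and $\bigcup g_R(m)$ is contained in a member of $\mathcal S$.** Suppose not, and let $M_R=\bigcup_{B\in R}M_B$. This set is nonempty by Step 1. Every $m\in M_R$ has the following two properties.

- For each $S\in\mathcal S$, there is a colour $a\in\bigcup g_R(m)$ outside $S$. By (i), playing $a$ keeps the memory in $M_R$.
- We have $|g_R(m)|\ge2$, since each single $B$ lies in some $S$. If Adam proposes $\{B\}$ with $B\in g_R(m)$, each of the two events serves a member of $g_R(m)$. By (ii), both have positive probability and both keep the memory in $M_R$.

In each phase, Adam plays one colour of the first kind for each $S$ in turn, and then makes one proposal of the second kind. This resets all timers, since every $B$ is contained in some $S$.

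In each phase $d$ appears with probability bounded away from zero, because the arena and the memory are finite. The colour $c$ never appears. So Eve loses almost surely, contradicting (∗).

**Step 3: $|\bigcup_BM_B|\ge\tau$.** Start with $R=\mathcal B$. Choose $m$ by Step 2, remove $g_R(m)$ from $R$, and repeat until $R$ is empty. No state is chosen twice. Each chosen state supplies a member of $\mathcal S$ containing all sets removed at that step. Hence at least $\tau$ states are chosen.

**Step 4: some state of $M$ lies outside $\bigcup_BM_B$.** Otherwise, by (ii), Eve answers the proposal $P=\mathcal B$ by "in" with positive probability at every state. In each phase Adam plays all colours of $\Omega$, which resets all timers, and then proposes $\mathcal B$. Almost surely $d$ appears infinitely often, while $c$ never appears. This contradicts (∗).

Steps 3 and 4 give $k\ge\tau+1$. ∎

### 5.4 Consequences

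1. **Horn's own example needs three states.** Take $\Omega=\{a,b\}$ and $\mathcal B=\mathcal S=\{\{a\},\{b\}\}$. Then $F=\{\{a,b\},\{a,b,c\},\{a,b,c,d\}\}$, the running example of [H]. It has $r_F=2$ and behavioural memory 3.

2. **Random updates save exponentially many states.** Let $\mathcal B=\mathcal S$ consist of the $\lfloor n/2\rfloor$-element subsets of $\Omega=[n]$. Then $r_F=2$ and $\mathrm{mem}_{\rm beh}(F)=1+\binom n{\lfloor n/2\rfloor}$.

3. **Theorem 2 improves exponentially on [C2].** Keep this $\mathcal B$, but take $\Omega=[n+1]$ and $\mathcal S=\{[n]\}$. Then $u_F=2$ and $m^U_F=1+\binom n{\lfloor n/2\rfloor}$.

4. **NP-hardness.** Take a Set Cover instance $(\Omega,\mathcal S)$. We may assume that $\mathcal S$ is an antichain of proper subsets covering $\Omega$. If $\mathcal B$ consists of the singletons, then $\tau$ is the optimum of the instance, and the Zielonka tree has $|\Omega|+|\mathcal S|+3$ nodes. So deciding $\mathrm{mem}_{\rm beh}(F)\le k$ from the labelled tree is NP-hard. In contrast, $r_F$ and $m_F$ are computed by one traversal of the tree.

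## 6. Proof of Theorem 4

The condition will impose a moderate number of strong requirements and a huge number of weak ones. A counting argument, in the style of Occam's razor [BEHW], shows that on a small arena almost all the weak requirements can be replaced by far fewer strong ones.

Let $C=([s]\times[16j])\sqcup\{e\}$. A *word* is a set containing exactly one colour from each row $\{i\}\times[16j]$, and nothing else. There are $(16j)^s=(n/s)^s$ words. With all choices uniform and independent, form a family $\mathcal T$ consisting of

- $4^s$ *small sets*, each a random word;
- $2^{js}$ *large sets*, each the union of $j$ random words.

Define
$$F=\{\{e\}\}\ \cup\ \{X\subseteq C: X\cap T\ne\emptyset\text{ for all }T\in\mathcal T\}.$$

### 6.1 The number $r_F$ is large

The children of the root are the sets $C\setminus T$, for the inclusion-minimal $T\in\mathcal T$. Each has the single child $\{e\}$, whose only child is $\emptyset$. So $r_F$ and $m_F$ both equal the number of minimal members of $\mathcal T$.

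Call a sampled large set *redundant* if it contains one of the other sampled sets. A large set has at most $j$ colours in each row, so it contains an independent random word with probability at most $16^{-s}$. It is therefore redundant with probability at most
$$4^s\,16^{-s}+2^{js}\,16^{-js}<1/8.$$
By Markov's inequality, with probability at least $3/4$, at most half the large sets are redundant. The others are distinct and minimal. In that case $r_F\ge2^{js-1}=2^{n/16-1}$.

### 6.2 Small arenas need little memory

For $T\subseteq C\setminus\{e\}$, let $F_T=\{\{e\}\}\cup\{X:X\cap T\neq\emptyset\}$. This is a parity condition: give priority 4 to $T$, priority 2 to $e$, priority 3 to the other colours, and priority 1 to the blank.

Say that an arena *handles* $T$ if Eve wins $F_T$ almost surely from all its vertices. By (F2), she then has a pure memoryless strategy $\sigma_T$ for this. By (F1), handling $T$ does not depend on the values of the positive probabilities.

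Call an arena *small* if its number $N$ of vertices satisfies $(n+5)N^2\le2^{s-1}$. Up to renaming, and ignoring probabilities and duplicate edges, the number of arenas with at most $N$ vertices is at most
$$N\,3^N\,2^{(n+2)N^2}\le2^{(n+5)N^2}.$$
So there are at most $2^{2^{s-1}}$ small arenas.

Fix one of them, and let $\rho$ be the fraction of all words that it does not handle. Call a large set *exceptional* if the arena handles none of the $j$ words that generated it. Call the arena *bad* if it handles every small set and at least $2^s$ large sets are exceptional.

- If $\rho>2^{-s}$, the arena handles every small set with probability at most $(1-2^{-s})^{4^s}\le2^{-2^s}$.
- If $\rho\le2^{-s}$, the large sets are exceptional independently, each with probability at most $2^{-js}$. The probability that at least $2^s$ are exceptional is then at most
$$\binom{2^{js}}{2^s}\,2^{-js2^s}\le\frac1{(2^s)!}\le2^{-2^s}.$$

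So some small arena is bad with probability at most $2^{-2^{s-1}}\le1/4$. We can therefore fix $\mathcal T$ such that $r_F\ge2^{n/16-1}$ and no small arena is bad.

Now take any small arena and restrict it to Eve's almost-sure region for $F$. The restriction is small. It handles every $T\in\mathcal T$, because $F\subseteq F_T$. Since it is not bad, fewer than $2^s$ large sets are exceptional.

Let $\mathcal T'$ consist of all handled words and all exceptional large sets. Every member of $\mathcal T'$ is handled, every member of $\mathcal T$ contains a member of $\mathcal T'$, and
$$|\mathcal T'|\le(n/s)^s+2^s\le2(n/s)^s.$$

Eve cycles through the sets $T\in\mathcal T'$, playing $\sigma_T$ until a colour of $T$ appears. If she switches infinitely often, she visits every member of $\mathcal T$ infinitely often and wins. Otherwise she eventually follows a single $\sigma_T$ forever without seeing $T$. Up to an event of probability zero, the set of colours seen infinitely often is then $\{e\}$, and she wins again. This strategy is pure and has $|\mathcal T'|$ states. ∎

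## References

- **[BEHW]** A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Occam's razor. *Inf. Process. Lett.*, 1987.
- **[BT]** M. Bojańczyk, S. Toruńczyk. Weak MSO+U over infinite trees. STACS 2012, 648–660.
- **[C1]** K. Chatterjee. Stochastic Müller games are PSPACE-complete. FSTTCS 2007.
- **[C2]** K. Chatterjee. Optimal strategy synthesis in stochastic Müller games. FoSSaCS 2007.
- **[CDH]** J. Cristau, C. David, F. Horn. How do we remember the past in randomised strategies? GandALF 2010. arXiv:1006.1404.
- **[CJH]** K. Chatterjee, M. Jurdziński, T. Henzinger. Simple stochastic parity games. CSL 2003.
- **[CKL]** C. Carapelle, A. Kartzow, M. Lohrey. Satisfiability of CTL* with constraints. CONCUR 2013.
- **[CO]** A. Casares, P. Ohlmann. The memory of ω-regular and BC(Σ⁰₂) objectives. ICALP 2025. arXiv:2502.05840.
- **[dA]** L. de Alfaro. *Formal Verification of Probabilistic Systems*. PhD thesis, Stanford, 1997.
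- **[DJW]** S. Dziembowski, M. Jurdziński, I. Walukiewicz. How much memory is needed to win infinite games? LICS 1997.
- **[H]** F. Horn. Random fruits on the Zielonka tree. STACS 2009, 541–552. arXiv:0902.2736.
- **[J]** M. Jurdziński. Small progress measures for solving parity games. STACS 2000.
- **[Y]** A. C. Yao. Should tables be sorted? *J. ACM*, 1981.
- **[Z]** W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoret. Comput. Sci.*, 1998.
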